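**Exact magnetoresistance of a heavy fermion antiferromagnet and the B/(T + T\*) scaling of YbNiAl**

Claude

*Autonomous unpublished manuscript*

**abstract**

A periodic Kondo lattice with antiferromagnetic exchange is solved exactly in the limit of infinite dimension and strongly overlapping bands. At the Toulouse anisotropy its resistivity is obtained as an explicit integral for all temperatures and all fields along the easy axis, above and below $T_N$. The paramagnetic magnetoresistance scales approximately with $B/(T+T^*)$. The scaling function, $T^*$ and the leading deviation from scaling are calculated. $T^*$ is governed by the intersite exchange and is not the Kondo temperature.

**Keywords :** Yb compounds, Kondo lattice, magnetoresistance, exact solution

The magnetoresistance of many Ce, U and Yb compounds is analysed as if their ions were isolated Kondo impurities. For YbNiAl, Diehl et al. [1] found that the isotherms between 5 K and 20 K collapse as a function of $B/(T+T^*)$ with $T^*=3$ K, and took $T^*$ as a measure of the Kondo temperature. Such analyses rest on the exact impurity result at $T=0$ [2], extended empirically to finite temperature [3]. Systematic deviations from this kind of scaling have recently been reported [4]. At general $T$ and $B$ even the impurity resistivity is usually obtained numerically [5], and the lattice has been treated by single site approximations [6] or numerical dynamical mean field theory [7]. Closest to the present work is the lattice with a Lorentzian band, which reduces exactly to an impurity and gives analytic low temperature results, at the price of an unbounded dispersion [8]. We know of no explicit solution for the resistivity of a quantum spin-1/2 Kondo lattice in the whole $(B,T)$ plane. Eqs. (2)–(5) below provide one, and eqs. (12) and (13) give the resulting scaling law.

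Each cell $\mathbf x$ of a $d$-dimensional hypercubic lattice contains two Kramers doublets $\mathbf I_{\mathbf xA}$ and $\mathbf I_{\mathbf xB}$. With $\hbar=k_B=1$,

$$H=\sum_{\mathbf kn\sigma}\Big(\xi_{\mathbf k}+\frac{\pi n}{L}\Big)c^\dagger_{\mathbf kn\sigma}c_{\mathbf kn\sigma}+\sum_{\mathbf x,j}\big[J_zI^zs^z+J_\perp(I^xs^x+I^ys^y)-hI^z\big]_{\mathbf xj}+\frac K{2d}\sum_{|\mathbf x-\mathbf y|=1}I^z_{\mathbf xA}I^z_{\mathbf yB}.\tag{1}$$

Here $h=2\mu B$ is the Zeeman splitting, $K=4\Theta\ge0$, and $\xi_{\mathbf k}=-td^{-1/2}\sum_i(\cos k_i+\cos2k_i)$. The band index $n$ runs over all integers. The field $\sum_ne^{i\pi ns/L}c_{\mathbf xn\sigma}/\sqrt{2L}$ therefore describes electrons moving with unit velocity around a ring of length $2L$. Ions A and B couple to its spin density $\mathbf s$ at the points $0$ and $L$. We take $d\to\infty$ and then $tL\to\infty$, and consider normal states with the period of the lattice. Orbital effects of the field are omitted.

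In this limit the ions are dynamically independent. For $d\to\infty$ the self-energy is local, $K$ acts as a molecular field, and the conductivity has no vertex corrections [9]. A self-energy $\Sigma_j(\omega)$ at ion $j$ multiplies a passing wave by $S_j=(1-i\Sigma_j/2)/(1+i\Sigma_j/2)$, with $|S_j|\le1$. The retarded Green function $G_{\mathbf k}$ between two points of the ring is thus a sum over forward paths. A path of length $\ell$ contributes $-ie^{i(\omega-\xi_{\mathbf k})\ell}$ times one factor $S_j$ for each ion passed.

Since $\xi_{\mathbf k}$ has a Gaussian distribution of variance $t^2$, the $\mathbf k$ average supplies a factor $e^{-t^2\ell^2/2}$. Paths which join two ions or return to the same ion have $\ell\ge L$ and drop out, uniformly in $\omega$. What remains is $G_{jj}=-i(1+S_j)/4$, so that the inverse Weiss field $G_{jj}^{-1}+\Sigma_j=2i$ is constant. Hence $S_j$ is the elastic scattering amplitude of one Kondo ion in a flat band. No RKKY interaction survives at any wave vector $\mathbf p$. Indeed, two paths carry the weight $\exp[-t^2(\ell^2+\ell'^2+2X\ell\ell')/2]$, where $X=\sum_i(\cos p_i+\cos2p_i)/2d\ge-9/16$.

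The magnetization follows from a known equivalence [10]. Let $\pm\delta$ be the phase shifts due to $J_z$, and put $\alpha=1-2\delta/\pi$. At the Toulouse point, $\alpha=1/\sqrt2$, the histories of $I^z+\frac12$ have the same weights as the occupation histories of a free resonant level. Its half-width $\Delta\propto J_\perp^2$ is the Kondo scale. With $\psi$ the digamma function, the moments $m_j=\langle I_j^z\rangle$ obey

$$m_j=\frac1\pi\,\mathrm{Im}\,\psi\Big(\frac12+\frac{\Delta+i\varepsilon_j}{2\pi T}\Big),\qquad\varepsilon_A=h-Km_B,\quad\varepsilon_B=h-Km_A.\tag{2}$$

These are the equations of the molecular field resonance level model [11], which here are exact. Antiferromagnetism occurs for $K>\pi\Delta$, and $T_N$ solves $2\pi^2T_N=K\psi'(\frac12+\Delta/2\pi T_N)$. Each ion contributes $\gamma=\pi\Delta/[3(\Delta^2+\varepsilon_j^2)]$ to the specific heat coefficient, against $\pi L/3$ from the bands. The fermions are therefore heavy when $L$ is small.

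The electrical resistivity is given, for any $J_z$ and $J_\perp$, by

$$\frac{\rho_0}{\rho}=\Big\langle\frac2{r_A+r_B}\Big\rangle,\qquad r_j=\frac{1-|S_j|^2}{1+|S_j|^2}.\tag{3}$$

The brackets denote the average over spin and over $\omega$ with weight $-\partial f/\partial\omega$, where $f$ is the Fermi function. The unit is $\rho_0=\pi/(e^2L^2\overline{v^2})$, with $v=\partial\xi_{\mathbf k}/\partial k_1$ and the bar a $\mathbf k$ average.

To derive eq. (3), note that the Kubo formula contains, for each spin, the average of $(e^2v^2/4\pi)\,\mathrm{Tr}(2GG^\dagger-G^2-G^{\dagger2})$. The last two terms consist of closed paths and vanish on averaging. So do the terms in $GG^\dagger$ with two different path lengths. Put $Q_j=|S_j|^2$. Paths starting on the half of the ring which leads to A give

$$L^2\big(\tfrac12+Q_A+Q_AQ_B+Q_A^2Q_B+\dots\big).$$

Adding the other half gives $L^2(1+Q_A)(1+Q_B)/(1-Q_AQ_B)=2L^2/(r_A+r_B)$, as required. The lattice thus measures the inelastic scattering probability $1-|S|^2$ [12], whereas a dilute alloy measures $1-\mathrm{Re}\,S$. The dilute formula does not apply even though the ions are independent.

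The amplitude $S$ is not that of the resonant level, because the physical electron is nonlocal in the Toulouse fermions. (The known solution for a tunnel junction [13] involves a different operator and does not require $S$.) For spin $\sigma=\pm1$ and splitting $\varepsilon$, define

$$b=\frac\Delta{2\pi T},\qquad a=\frac12+b-\frac{i\sigma\varepsilon}{2\pi T},\qquad N=\frac{\Gamma(a)\Gamma(\bar a)}{\Gamma(a+\alpha)\Gamma(\bar a-\alpha)},$$

$$\phi_+(z)={}_2F_1(\alpha,\alpha;a+\alpha;z),\qquad\phi_-(z)={}_2F_1(-\alpha,-\alpha;\bar a-\alpha;z),$$

where $\bar a$ is the complex conjugate of $a$. With $\nu=\omega/2\pi T$ we find

$$S(\omega)=-\frac{\cosh\pi\nu}\pi\int_0^1dz\,z^{-\frac12+i\nu}(1-z)^{-\frac12-i\nu}\,\Phi(z),\tag{4}$$

$$\Phi(z)=N\big[\phi_+\phi_--\alpha^{-2}z(1-z)\phi_+'\phi_-'\big].\tag{5}$$

The derivation has three steps. First, consider the equal time Green function between the points $s$ and $-s$ on either side of a single ion. Summing over Matsubara frequencies, its ratio to the free one is $(1-q)\sum_{n\ge0}q^nS(i\omega_n)$, where $q=e^{-4\pi Ts}$. We evaluate this ratio for a fixed history $I^z(\tau)$ by the method of refs. [10,14], using the Poisson kernel $g(\tau)=T\sum_kq^{|k|/2}e^{2\pi ikT\tau}$.

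The coupling $J_z$ produces a phase jump $-4\delta\sigma I^z(\tau)$ at the ion. Splitting the jump into parts analytic on the two sides multiplies every electron operator by a number. The factors at the spin flips belong to the weight of the history. The two external factors give $\exp(-4i\delta\sigma\int gI^zd\tau)$.

The remaining free correlator is a Cauchy determinant. The external pair multiplies it by

$$\prod_i\left[\frac{\sin\pi T(\tau_i+is)}{\sin\pi T(\tau_i-is)}\right]^{\pm1},$$

with the upper sign for flips which raise $\sigma I^z$. The logarithmic derivative of the bracket is $-2\pi ig(\tau_i)$, so the product equals $\exp[2\pi i\int g(\sigma I^z+\frac12)d\tau]$. Since $\int g\,d\tau=1$, averaging over histories gives

$$(1-q)\sum_{n\ge0}q^nS(i\omega_n)=-\Big\langle\exp\Big(2\pi i\alpha\sigma\int gI^zd\tau\Big)\Big\rangle_{\rm level}.\tag{6}$$

Second, the average in eq. (6) is Gaussian. In the Matsubara basis it equals $\det(1+\alpha\Lambda^{-1}\hat g)$, where $\hat g_{nn'}=q^{|n-n'|/2}$. The diagonal matrix $\Lambda$ has entries $n+a$ at frequency $\omega_n$ and $-(n+\bar a)$ at $-\omega_n$, for $0\le n<M$ and $M\to\infty$. The symmetric cutoff corresponds to coupling to the occupation minus $\frac12$.

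A principal minor of $\hat g$ is the product of $1-q^k$ over the gaps $k$ between successive indices. Let $U(a)$ be the determinant restricted to positive frequencies, expanded in principal minors. Let $V(a)$ be the same sum over nonempty index sets, with an extra factor $q^n$, where $n$ is the smallest index. The full determinant is $U_+U_--qV_+V_-$, where the subscripts refer to the parameters $(a,\alpha)$ and $(\bar a,-\alpha)$. Separating the sets which contain $n=0$ gives

$$U(a)-V(a)=U(a+1)-qV(a+1)=\frac a\alpha\,[U(a)-U(a+1)],\tag{7}$$

with $(U,V)=(1,0)$ at $a+M$. A solution of the recursion is

$$\begin{pmatrix}\tilde U\\\tilde V\end{pmatrix}=\frac{(1-q)^\alpha}{\Gamma(\alpha)}\int_0^1dw\,\frac{w^{a-1}(1-w)^{\alpha-1}}{(1-qw)^{\alpha+1}}\begin{pmatrix}1-qw\\1-w\end{pmatrix}=\frac{\Gamma(a)}{\Gamma(a+\alpha)}\begin{pmatrix}\phi_+\\(1-z)\phi_+'/\alpha\end{pmatrix},$$

where $z=q/(q-1)$. The first equality in eq. (7) holds for the integrands. The second follows on integrating $w^{a-1}[(1-w)/(1-qw)]^\alpha$ by parts. The hypergeometric form continues the solution to negative $\alpha$.

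At $a+M$ we have $M^\alpha(\tilde U,\tilde V)=(1,0)+O(1/M)$. The $n$-th step of eq. (7) has norm at most $1+O(|\alpha|/|a+n|)$. For small $|\alpha|$ the error in the full determinant therefore vanishes as $M\to\infty$. The factors $M^{\pm\alpha}$ cancel, and the average in eq. (6) equals $\Phi(z)$. At fixed $\Delta$ both are entire functions of $\alpha$, so they agree for all $\alpha$. Bilinear hypergeometric expressions of this type are known for ratios of characteristic polynomials of random partitions [15], which suggested eq. (5).

Third, $S$ is analytic and bounded in the upper half plane. Summing residues gives, for $0<y<1$,

$$\int_{-\infty}^\infty d\nu\,\frac{y^{-\frac12-i\nu}S(2\pi T\nu)}{2\cosh\pi\nu}=\sum_{n\ge0}(-y)^nS(i\omega_n)=-\frac{\Phi\big(y/(1+y)\big)}{1+y}.$$

The outer members are analytic for all $y>0$, and Mellin inversion yields eq. (4). The integral converges because, apart from logarithms, $\Phi$ grows no faster than $(1-z)^{1/2-\alpha}$. This completes the solution. Two consequences will be used below:

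$$\Phi'=\frac{2b}{\alpha^2}N\phi_+'\phi_-',\qquad S_{\rm av}\equiv\int d\omega\Big(-\frac{\partial f}{\partial\omega}\Big)S=-\int_0^1\Phi\,dz.\tag{8}$$

The first follows from the hypergeometric equations for $\phi_\pm$. The second follows by integrating eq. (4) with the weight $(\pi/2)\,\mathrm{sech}^2\pi\nu$.

At low temperature the lattice is a coherent Fermi liquid. For large $|a|$, eq. (8) gives $\Phi=N(1+kz+klz^2/2)+O(|a|^{-3})$, where

$$k=\frac{2b\alpha^2}{(a+\alpha)(\bar a-\alpha)},\qquad l=\frac{(1+\alpha)^2}a+\frac{(1-\alpha)^2}{\bar a}.$$

Eq. (4) then gives $S=-N[1+kw+klw(w+1)/4]$ with $w=\frac12+i\nu$. Write $1/a=a_1-ia_2$. To second order, $\ln|N|=-\alpha^2[a_1+(a_1^2-a_2^2)/2]$ and $k=\alpha^2(2a_1-a_1^2-a_2^2+4i\alpha a_1a_2)$. Collecting terms,

$$r\simeq-\ln|S|=\alpha^2(1-\alpha^2)a_1^2\big(\nu^2+\tfrac14\big)=\frac{\Delta^2(\omega^2+\pi^2T^2)}{4(\Delta^2+\varepsilon^2)^2}.\tag{9}$$

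As a check, at $\varepsilon=0$ the same expansion gives $(1-\mathrm{Re}\,S)/2=1-(3\omega^2+\pi^2T^2)/8\Delta^2$. This is the impurity law of Nozières [16], with the coefficient required by $\gamma=\pi/3\Delta$. For the lattice we use $\langle(\omega^2+\pi^2T^2)^{-1}\rangle=1/12T^2$ and obtain

$$\rho=AT^2,\qquad A=\frac{3\rho_0}{2\Delta^2}\big(\cos^4\pi m_A+\cos^4\pi m_B\big).\tag{10}$$

In the antiferromagnetic phase this coefficient passes through a maximum as a function of field. At $T=0$, eq. (2) reads $m_A=F(m_B)$ and $m_B=F(m_A)$, with $\pi F(m)=\arctan[(h-Km)/\Delta]$. The Schwarzian derivative of $F$ is negative, so the slope of the increasing map $F\circ F$ has no local minimum. There is therefore at most one ordered solution up to interchange of A and B, and it exists precisely when the uniform solution is unstable.

Let $\pm m_0$ be the moments in zero field. At $h=Km_0$ the solution is $(m_A,m_B)=(m_0,0)$, so this is the metamagnetic field at which one sublattice reverses. There $A$ exceeds its zero field value by the factor $(1+\sec^4\pi m_0)/2$. In the polarized phase $A$ falls monotonically, finally as $h^{-4}$. A rise followed by a drop is also what is observed in YbNiAl below $T_N$ [1]. For weakly scattering moments it is familiar from molecular field theory [17].

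Well above $T_N$ we expand in $b$ at fixed $u=\varepsilon/2T$. By eq. (8), $\Phi$ is constant up to $O(b)$. So is $S$, uniformly in $\omega$. To see this, subtract the value of $\Phi$ at $q=1$ and turn the contour of eq. (4) to $\arg y=\pi\,\mathrm{sgn}\,\nu$, which cancels the growth of $\cosh\pi\nu$. Consequently

$$\frac{\rho_0}\rho=\frac2P-1+O(b^2),\qquad P=1-|S_{\rm av}|^2,\qquad S_{\rm av}=-N(1+2bY),$$

where $Y=\alpha^{-2}\int_0^1(1-z)\phi_+'\phi_-'dz$ is needed only at $b=0$.

To evaluate $Y$, replace $\phi_+$ by $\phi_\lambda={}_2F_1(\alpha_1,\alpha_2;c;z)$, with $\alpha_1+\alpha_2=2\alpha+\lambda$, $\alpha_1\alpha_2=\alpha^2$ and $c=a+\alpha+\lambda$. The bracket in eq. (5) then has the derivative $\lambda\alpha^{-2}(1-z)\phi_\lambda'\phi_-'$. Hence $Y$ is the $\lambda$ derivative of the bracket at $z=1$, $\lambda=0$. Near $z=1$,

$$\phi_\lambda\simeq\frac{\Gamma(c)\Gamma(a-\alpha)}{\Gamma(c-\alpha_1)\Gamma(c-\alpha_2)}+\frac{\Gamma(c)\Gamma(\alpha-a)}{\Gamma(\alpha_1)\Gamma(\alpha_2)}(1-z)^{a-\alpha},$$

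while $\phi_-$ has the exponents $0$ and $1-a+\alpha$. For $0<\alpha<\frac12$ only the product of the regular terms and the product of the singular terms survive in the bracket. At $\lambda=0$ the first equals $R=(1-\sin^2\pi\alpha\,\mathrm{sech}^2u)^{-1}$. The second equals $1-R$, since the bracket is then constant. Differentiating the two coefficients gives

$$Y=\psi(a+\alpha)-R\,\Psi(a)-(1-R)\Psi(\alpha),\qquad\Psi=\psi+\alpha\psi',$$

and $NY$ continues analytically to $\alpha<1$. In addition,

$$|N|^2=R^{-1}\big\{1+2b\,\mathrm{Re}\,[2\psi(a)-\psi(a+\alpha)-\psi(1-a-\alpha)]\big\}+O(b^2).$$

The reflection formulas give $\mathrm{Re}\,\psi'(a)=\frac{\pi^2}2\mathrm{sech}^2u$ and $\mathrm{Re}\,[\psi(a+\alpha)-\psi(1-a-\alpha)]=\frac\pi2R\sin2\pi\alpha\,\mathrm{sech}^2u$. We arrive at

$$P=P_0\,\mathrm{sech}^2u\,[1+4bD(u)]+O(b^2),\qquad P_0=\sin^2\pi\alpha+Cb,\tag{11}$$

$$D(u)=\mathrm{Re}\,\psi\big(\tfrac12+\tfrac{iu}\pi\big)-\psi\big(\tfrac12\big),\qquad C=2\pi^2\alpha-\pi\sin2\pi\alpha+4\sin^2\pi\alpha\,\big[\psi\big(\tfrac12\big)-\Psi(\alpha)\big]\approx10.06.$$

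Since $C>0$, the zero field resistivity first rises on cooling. By eq. (10) it must pass through a maximum before it vanishes.

The scaling law now follows. For $T\gg\Delta,\Theta$ at fixed $x=\mu B/T$,

$$\frac{\rho(0,T)}{\rho(B,T)}=1+\kappa\sinh^2\frac{\mu B}{T+T^*}+O(T^{-2}),\qquad\kappa=\frac2{1+\cos^2\pi\alpha}\approx1.463,\tag{12}$$

$$T^*=\Big(\Theta-\frac{\kappa C}{8\pi}\Delta\Big)\frac{\tanh x}x+\frac{\Delta\,D(x)}{\pi x\tanh x},\qquad\frac{\kappa C}{8\pi}\approx0.586.\tag{13}$$

Indeed, eq. (2) gives $u=x-(\Theta/T)\tanh x$ to first order, so that by eq. (11)

$$\frac{\rho(0,T)}{\rho(B,T)}-1=\frac2{2-P_0}\Big(\frac{P_0}P-1\Big)=\kappa\sinh^2x\,\Big[1+\frac{\kappa Cb}2-\frac{2\Theta}T-4bD(x)\coth^2x\Big].$$

Equating the last bracket to $1-2(T^*/T)\,x\coth x$ gives eq. (13).

The magnetoresistance in this regime is negative, and $T^*$ depends on field and temperature only through $x$. It is nearly constant for small $x$ but decays as $x^{-1}\ln x$ for large $x$, so no single $T^*$ collapses the curves exactly. In weak fields $D\simeq7\zeta(3)x^2/\pi^2$, and

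$$T^*=\Theta-0.314\,\Delta.\tag{14}$$

A positive $T^*$ therefore requires antiferromagnetic exchange in this model. For $\Delta\ll\Theta$ we have $T_N\simeq\Theta-14\zeta(3)\Delta/\pi^3$, and hence $T^*\simeq T_N+0.23\,\Delta$. That a fitted $T^*$ can reflect magnetic correlations has been suggested before on empirical grounds [18].

For YbNiAl both parameters can be fixed without transport data. We take $T_N=2.8$ K and $\gamma=350$ mJ/mol K² from ref. [1], treating $\gamma$ as the value in the ordered state and neglecting the band contribution. Eq. (2) then gives $\Delta\approx1.69$ K and $\Theta\approx3.76$ K, with $Km_0\approx6.26$ K. Eq. (13) yields $T^*\approx3.2$ K in weak fields and $2.5$ K at $x=1$, compared with the measured 3 K. This agreement is indicative only. The samples were polycrystalline, the real order is sinusoidally modulated [19], and the lowest isotherms lie outside the range $T\gg\Theta$. The model also assumes a particular exchange anisotropy, and it contains neither excited crystal field levels nor skew scattering. It does not address YbPtAl or the Hall data.

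In summary, the resistivity of the Kondo lattice (1) is fixed exactly by the inelastic scattering from one ion, and at the Toulouse point it is known explicitly for all $B$ and $T$. One formula contains the Kondo upturn, the coherent $T^2$ law, the maximum as a function of field in the ordered phase, and approximate scaling with $B/(T+T^*)$. Such scaling therefore does not establish that $T^*$ is a single ion Kondo temperature. The solution offers a different explanation of why $T^*$ lies so close to $T_N$ in YbNiAl.

[1] J. Diehl, H. Davideit, S. Klimm, U. Tegel, C. Geibel, F. Steglich and S. Horn, 'Magnetic properties of the Heavy Fermion Antiferromagnets YbNiAl and YbPtAl', arXiv preprint (September 1994)

[2] N. Andrei, Physics Letters A **87** (1982) p.299; P. Schlottmann, Zeitschrift für Physik B **51** (1983) p.223

[3] B. Batlogg et al., Journal of Magnetism and Magnetic Materials **63–64** (1987) p.441

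[4] Arushi et al., arXiv:2611.31137

[5] T.A. Costi, Physical Review Letters **85** (2000) p.1504

[6] A. Yoshimori and H. Kasai, Journal of Magnetism and Magnetic Materials **31–34** (1983) p.475; N. Kawakami and A. Okiji, Journal of the Physical Society of Japan **55** (1986) p.2114; D.L. Cox and N. Grewe, Zeitschrift für Physik B **71** (1988) p.321

[7] T.A. Costi and N. Manini, Journal of Low Temperature Physics **126** (2002) p.835; for the underscreened lattice, L. Pintar, D. Rolih and R. Žitko, arXiv:2611.31093

[8] A. Georges, G. Kotliar and Q. Si, International Journal of Modern Physics B **6** (1992) p.705; D.L. Cox, arXiv:cond-mat/9405049

[9] E. Müller-Hartmann, Zeitschrift für Physik B **74** (1989) p.507; A. Khurana, Physical Review Letters **64** (1990) p.1990; A. Georges et al., Reviews of Modern Physics **68** (1996) p.13

[10] G. Toulouse, Comptes Rendus B **268** (1969) p.1200; G. Yuval and P.W. Anderson, Physical Review B **1** (1970) p.1522

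[11] K.D. Schotte and U. Schotte, Physics Letters A **55** (1975) p.38; C.D. Bredl, F. Steglich and K.D. Schotte, Zeitschrift für Physik B **29** (1978) p.327

[12] G. Zaránd, L. Borda, J. von Delft and N. Andrei, Physical Review Letters **93** (2004) 107204

[13] A. Schiller and S. Hershfield, Physical Review B **51** (1995) p.12896

[14] P. Nozières and C.T. De Dominicis, Physical Review **178** (1969) p.1097

[15] A. Borodin, G. Olshanski and E. Strahov, 'Giambelli compatible point processes', arXiv:math-ph/0505021

[16] P. Nozières, Journal of Low Temperature Physics **17** (1974) p.31

[17] H. Yamada and S. Takada, Journal of the Physical Society of Japan **34** (1973) p.51

[18] B. Andraka and G.R. Stewart, Physical Review B **49** (1994) p.12359

[19] G. Ehlers, C. Geibel, F. Steglich and H. Maletta, Zeitschrift für Physik B **104** (1997) p.393
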